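\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
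\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bdelta}{\bm{\delta}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\SSR}{\mathrm{SSR}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\pf}[1]{\medskip\noindent\textbf{\textit{Proof of #1.}}}

\title{Global Least Squares Estimation of Partial Structural Change Models in Near-Quadratic Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computation of the least squares estimator in a regression with $T$ periods, $m$ unknown break dates and $p$ coefficients common to all regimes. The usual dynamic program does not apply to this model, the iteration used in its place need not reach the global minimum, and exhaustive search examines up to $T^m$ partitions. We prove that a simple branch and bound over the common coefficients returns the exact global minimizer after an expected $O\{(m\log T)^{p/2+1}\}$ runs of the dynamic program, for each fixed $p$. The expected time is thus polynomial in $m$ and $T$, and is $O(T^2\log^{p/2+1}T)$ for fixed $m$. This bound requires exogenous regressors, well identified common coefficients and sub-Gaussian errors with a smooth density. It places no condition on the sizes of the breaks, and it remains polynomial under misspecification. A second algorithm dispenses with identification and allows lagged and spatially lagged dependent variables, still in expected polynomial time.
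\end{abstract}

\section{Introduction}\label{sec:intro}

Regressions fitted to long samples often have coefficients that shift at unknown dates. The standard model for this, analyzed by \cite{BP1998}, is $y_t=\mathbf{x}_t^\top\bbeta+\mathbf{z}_t^\top\bdelta_j+u_t$ for $t$ in the $j$-th of $m+1$ regimes. It is estimated by minimizing the sum of squared residuals over the coefficients and the $m$ break dates. The change is called \emph{pure} if $\bbeta$ is absent and \emph{partial} otherwise. Partial change is the natural specification when the effects of controls, seasons or a trend are thought to be stable. The distribution theory and the tests for the number of breaks are stated for the global minimizer.

Under pure change the criterion is a sum over regimes, and dynamic programming finds its minimum in $O(mT^2)$ operations \citep{Bellman1961,BP2003}. A common $\bbeta$ couples all the regimes. \cite{BP2003} point out that the dynamic program then fails to apply. They propose to alternate between the dates and the coefficients, and caution that the limit need not be the global minimum. Similar iterations are used in genomics \citep{Picard2011} and for breaks under linear restrictions \citep{PerronQu2006}; see \cite{KimQu2026} for recent software. Other approaches alter the estimator, by plugging in a preliminary value of the shared parameter \citep{Chakar2017} or by using a convex penalty \citep{QianSu2016}. Mixed integer programming \citep{Prokhorov2024} can certify optimality but comes with no polynomial bound. As far as we know, it has remained open whether the global minimizer can be found, for data drawn from the model, in time polynomial in $m$ and $T$.

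General results in optimization do not answer this question. The best partition for a given $\bbeta$ is a shortest path, and a shortest path can change superpolynomially often as even one parameter varies \citep{Carstensen1983,GajjarRadhakrishnan2019}. Smoothed analyses of discrete problems \citep{BeierVocking2006,KelnerNikolova2007,RoglinTeng2009} randomly perturb all the coefficients of a linear map. Here the costs of the roughly $T^2/2$ possible regimes are dependent quadratic functions of only $T$ observations.

We answer the question affirmatively for every fixed number $p$ of common coefficients, with three contributions. First, we show that branch and bound over $\bbeta$ finds and certifies the global minimizer after an expected $O\{(m\log T)^{p/2+1}\}$ runs of the dynamic program. For fixed $m$, partial change therefore costs only a polylogarithmic factor more than pure change. Second, the bound is uniform over the sizes and admissible locations of the breaks. In particular it covers weak and superfluous breaks, whose dates cannot be estimated consistently, and it degrades only polynomially under misspecification. Third, we give another algorithm with polynomial expected cost that needs neither identification nor exogeneity of the common regressors.

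Our pruning rule is the quadratic ``quasi-lower bound'' that \cite{DymKovalsky2019} use for point registration. The new ingredient is a bound on the expected number of cells that survive it, valid at every resolution. Its proof combines a change of measure with a classical fact from approximation theory: moving a point towards one of its nearest neighbors in a set makes that neighbor unique \citep{Stechkin1963}. The second algorithm rests on an isolation argument in the tradition of \cite{MVV1987} and \cite{RoglinTeng2009}, together with the shattering lemma of \cite{Pajor1985}.

Section~\ref{sec:model} describes the model and the estimator, and Section~\ref{sec:results} states the assumptions and main results. The two algorithms are given in Section~\ref{sec:impl}. Section~\ref{sec:appl} applies them to threshold regressions and to dynamic spatial panels, and Section~\ref{sec:concl} closes with open questions. All proofs are in the appendix.

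Vectors and matrices are written in bold. We use $\|\cdot\|$ for the Euclidean and spectral norms, $|\cdot|$ for cardinality, and $1\{\cdot\}$ for an indicator. A \emph{dyadic} number means $2^k$ with $k$ an integer of either sign. Running times count exact operations on real numbers, namely arithmetic, comparisons, square roots and rounding up to a dyadic number.

\section{Model and estimation}\label{sec:model}

\subsection{Partial structural change model}

We allow $N$ observations per period, so that panels with common breaks are included. The model of \cite{BP1998} has $N=1$. With $T_0=0$ and $T_{m+1}=T$, the fitted model is
\begin{equation}\label{eq:model}
\y_t=\X_t\bbeta+\Z_t\bdelta_j+\bu_t,\qquad T_{j-1}<t\le T_j,\quad j=1,\dots,m+1,
\end{equation}
where $\y_t\in\R^N$, $\X_t\in\R^{N\times p}$ and $\Z_t\in\R^{N\times q}$. Let $\cS$ be the set of partitions $S=\{T_1,\dots,T_m\}$ in which every regime has at least $h\ge1$ periods. Then $|\cS|\le T^m$, and we suppose $|\cS|\ge2$.

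Stack the data into $\y\in\R^n$ and $\X\in\R^{n\times p}$, where $n=NT$. Let $\cZ_S\subseteq\R^n$ be the subspace of all vectors whose $t$-th block is $\Z_t\bdelta_j$ throughout the $j$-th regime of $S$, for some $\bdelta_1,\dots,\bdelta_{m+1}$. Let $\cV_S$ be the sum of $\cZ_S$ and the column space of $\X$. The elements of $\bigcup_{S\in\cS}\cV_S$ are called \emph{fits}. Write $\Q_S$ and $\bP_S$ for the orthogonal projections onto $\cZ_S$ and $\cV_S$, and put $\M_S:=\I-\Q_S$. Define
\begin{equation}\label{eq:crit}
F_S(\bbeta):=\|\M_S(\y-\X\bbeta)\|^2,\qquad
\SSR(S):=\min_{\bbeta}F_S(\bbeta)=\|\y-\bP_S\y\|^2,\qquad
\OPT:=\min_{S\in\cS}\SSR(S).
\end{equation}
The least squares estimator is a partition $S$ attaining $\OPT$, together with the minimizer $\wh\bbeta_S$ of $F_S$. By Pythagoras' theorem,
\begin{equation}\label{eq:pyth}
F_S(\bbeta)=\SSR(S)+\|\M_S\X(\bbeta-\wh\bbeta_S)\|^2 .
\end{equation}

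For a given $\bbeta$, computing $F(\bbeta):=\min_{S}F_S(\bbeta)$ is a pure change problem. A \emph{pass} at $\bbeta$ is one run of the dynamic program that returns the two partitions with the smallest values of $F_S(\bbeta)$, followed by the computation of $\SSR$ for the better one. For fixed $p$ and $q$, a pass takes $O(NT+mT^2)$ operations.

\subsection{Criteria with filtered data}

To accommodate lags of $\y_t$ among the common regressors, we also consider
\begin{equation}\label{eq:general}
\min_{S\in\cS,\ \bbeta\in\Theta}F_S(\bbeta),\qquad\text{now with}\quad F_S(\bbeta):=\big\|\M_S\{\A(\bbeta)\y-\bb(\bbeta)\}\big\|^2 .
\end{equation}
The set $\Theta\subset\R^p$ and the functions $\A(\cdot)\in\R^{n\times n}$ and $\bb(\cdot)\in\R^n$ are known and nonrandom. The choice $\A(\bbeta)=\I$, $\bb(\bbeta)=\X\bbeta$ gives the criterion in \eqref{eq:crit}.

\section{Assumptions and theoretical results}\label{sec:results}

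\subsection{Assumptions}

The matrices $\X_t$ and $\Z_t$ are nonrandom; regressors independent of the errors are handled by conditioning. Assumptions labelled ``I'' concern identification, those labelled ``M'' concern the distribution of the data, and those labelled ``R'' are regularity conditions. Our first theorem uses the following three.

\begin{itemize}
\item[(I1)] (Common coefficients) \emph{$\X$ has rank $p$, and there is $\kappa\ge1$ such that $\|\X\bb\|\le\kappa\|\X\bb-\g\|$ for all $\bb\in\R^p$, all $S,S'\in\cS$ and all $\g\in\cZ_S+\cZ_{S'}$. Some upper bound $\bar\kappa\ge\kappa$ is known.}
\item[(I2)] (Break dates) \emph{The subspaces $\cZ_S$, $S\in\cS$, are distinct.}
\item[(M1)] (Errors) \emph{$\y=\bmu+\bu$, where $\bmu\in\R^n$ is arbitrary and $\bu$ has a density $e^{-V}$ with $V$ differentiable. For some $0<\sigma\le\tau$ and all $\ba,\bv\in\R^n$,}
\[
V(\bv+\ba)\le V(\bv)+\nabla V(\bv)^\top\ba+\frac{\|\ba\|^2}{2\sigma^2},\qquad
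\E\exp(\ba^\top\bu)\le\exp\Big(\frac{\tau^2\|\ba\|^2}{2}\Big).
\]
\end{itemize}

Assumption (I1) says that the common regressors cannot be reproduced by breaks. It depends only on the column space of $\X$, so whenever it is in force we orthonormalize and take $\X^\top\X=\I_p$. The bound $\bar\kappa$ will enter only through its logarithm and may be very crude.

Assumption (I2) holds, for example, for intercept shifts with any $h\ge1$. If $\g\in\cZ_S$ equals $\X\bb+\g'$ with $\g'\in\cZ_{S'}$, then (I1) forces $\bb=\mathbf{0}$. Hence the $\cV_S$ are also distinct, and
\[
\gamma:=\min_{S\ne S'}\|\bP_S-\bP_{S'}\|>0 .
\]
This constant too will enter only through its logarithm. Put $d:=p+(m+1)q+1$. If the original regressors are integers bounded by $H$, the entries of $\bP_S$ are integer multiples of the reciprocal of a Gram determinant, which is at most $(nH^2)^d$. In that case $\gamma\ge(nH^2)^{-2d}$.

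Assumption (M1) holds for Gaussian errors whose covariance matrix has eigenvalues in $[\sigma^2,\tau^2]$, so heteroskedasticity and serial and cross-sectional correlation are allowed. It also holds for the sum of a $\mathcal N(\mathbf{0},\sigma^2\I)$ vector and any independent centered sub-Gaussian vector. The algorithm does not use $\sigma$ or $\tau$. We measure misspecification by
\[
\Delta:=\min_{S\in\cS}\|\bmu-\bP_S\bmu\| .
\]
Thus $\Delta=0$ whenever \eqref{eq:model} holds for some $S\in\cS$, even if some or all of the breaks have size zero.

Our second theorem concerns \eqref{eq:general} and uses the next three assumptions instead. The number $K\ge2$ is known and may grow with $N$ and $T$.

\begin{itemize}
\item[(M2)] \emph{$\y$ is Gaussian, $\|\E\y\|\le K$, and the eigenvalues of its covariance matrix lie in $[K^{-2},K^2]$.}
\item[(R1)] \emph{$\|\Z_t\|\le K$ for all $t$. For some integer $1\le\ell\le h$ and every $j\in\{\ell,\dots,T-1\}$, there is a unit vector $\bv_j\in\R^n$ whose blocks $\bv_{j,t}$ vanish outside $j-\ell+1\le t\le j+1$, such that}
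\[
\sum_{t}\Z_t^\top\bv_{j,t}=\mathbf{0},\qquad
\Big\|\sum_{t\le i}\Z_t^\top\bv_{j,t}\Big\|\ge K^{-1}\quad\text{for } i=j-\ell+1,\dots,j .
\]
\item[(R2)] \emph{$\Theta\subseteq[-K,K]^p$ is a nonempty polytope defined by at most $K$ linear inequalities. On $\Theta$, the maps $\A(\cdot)$ and $\bb(\cdot)$ are $K$-Lipschitz and computable in polynomial time, $\|\bb(\bbeta)\|\le K$, and the singular values of $\A(\bbeta)$ lie in $[K^{-1},K]$.}
\end{itemize}

Assumption (R1) is a local rank condition. If each $\Z_t$ has full column rank, take $\ell=1$ and let $\bv_j$ have blocks proportional to $\Z_j(\Z_j^\top\Z_j)^{-1}\be$ and $-\Z_{j+1}(\Z_{j+1}^\top\Z_{j+1})^{-1}\be$, for a unit vector $\be$. If $N=1$ and any $q$ consecutive rows $\Z_t$ are linearly independent, take $\ell=q\le h$ and let $\bv_j$ be the linear dependence among $q+1$ consecutive rows. In both cases a polynomial $K$ suffices if the matrices involved have singular values that are polynomially bounded above and below.

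\subsection{Main results}

Define
\begin{equation}\label{eq:wDL}
w^2:=8\log|\cS|+2d+3,\qquad
D:=\frac{w(\Delta+2\tau w)}{\sigma},\qquad
L:=\log_2\Big(2+\frac{2|\cS|^4\sqrt p\,\bar\kappa\,\E\|\y\|}{\sigma\sqrt\gamma}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Let (I1), (I2) and (M1) hold. With probability one, Algorithm 1 of Section~\ref{sec:impl} stops and returns the exact least squares estimator. Its expected number of passes is at most
\[
10\,\big(2+4\kappa\sqrt{pD}\big)^p\,L .
\]
\end{theorem}

The distribution of the data affects only the running time. Under (I1), any answer that the algorithm returns is a global minimizer, whatever $\y$ may be.

\begin{corollary}\label{cor:rate}
In Theorem~\ref{thm:main}, let $p$ and $q$ be fixed, and let $\bar\kappa$, $1/\gamma$ and $\E\|\y\|/\sigma$ be at most $T^{O(m)}$.

\noindent (a) If $\Delta=0$ and $\kappa$ and $\tau/\sigma$ are bounded, the expected running time is
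\[
O\big\{(NT+mT^2)\,(m\log T)^{p/2+1}\big\}.
\]

\noindent (b) If $\kappa$, $\tau/\sigma$ and $\Delta/\sigma$ are at most polynomial in $NT$, the expected running time is polynomial in $NT$, with an exponent that does not depend on $m$.
\end{corollary}

To illustrate, take a single series with five breaks and one common regressor. Exhaustive search examines of order $T^5$ partitions, whereas part (a) gives $O(T^2\log^{3/2}T)$ operations.

Bounded $\kappa$ is typical of noisy regressors. If the rows of $\X$ are i.i.d.\ centered nondegenerate Gaussian vectors and $n\ge64w^2$, the singular value bounds of \cite{DavidsonSzarek2001} and a union bound over $(S,S')$ show that $\kappa=2$ is valid with probability at least $1-|\cS|^{-1}$. For a common linear trend with intercept shifts, summing the within-regime sums of squares over at most $2m+1$ regimes shows that $\kappa=4(2m+1)$ is valid when $T\ge4m+2$.

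The idea behind Theorem~\ref{thm:main} is as follows. Suppose a grid point $\bc$ is nearly optimal, and move $\y$ a fraction of about $1/D$ of the way towards the best fit with $\bbeta=\bc$. The least squares estimate for the moved data must then lie within $O(\kappa\sqrt{pD})$ grid steps of $\bc$. After rescaling, the move is injective, does not shrink volume, and lowers the error density by at most a constant factor. So being nearly optimal is not much more likely than being close to the estimate, and only a few grid points can be close to any one estimate.

\begin{remark}
The proof uses only that the $\cZ_S$ are finitely many subspaces of dimension at most $(m+1)q$. Theorem~\ref{thm:main} therefore applies to any least squares problem over a finite union of subspaces to which $p$ common regressors are added, provided that a pass can be computed.
\end{remark}

\begin{theorem}\label{thm:general}
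Let (M2), (R1) and (R2) hold with $p$ and $\ell$ fixed. Algorithm 2 of Section~\ref{sec:impl} returns a list of partitions that contains $S$ for every global minimizer $(S,\bbeta)$ of \eqref{eq:general}. The expected length of the list and the expected running time are polynomial in $K$, $N$, $T$ and $q$, with exponents that do not depend on $m$. If $\A(\cdot)$ and $\bb(\cdot)$ are affine, an exact global minimizer is obtained in expected polynomial time.
\end{theorem}

No identification condition appears in Theorem~\ref{thm:general}. The price is a polynomial of much higher degree, which we have not tried to optimize.

\section{Practical implementation}\label{sec:impl}

Write $\varepsilon_s:=ps^2/4$ for the squared distance from the center of a $p$-dimensional cube of side $s$ to a vertex.

\medskip\noindent\underline{Algorithm 1 (branch and bound)}
\begin{enumerate}
\item Let $s$ be the smallest dyadic number with $s\ge\bar\kappa\|\y\|$. Activate the $2^p$ closed cubes of side $s$ that tile $[-s,s]^p$.
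\item Run a pass at the center of each active cube. Let $\wh S$ be a partition with the smallest $\SSR$ among all those whose $\SSR$ has been computed so far.
\item Discard each cube whose center $\bc$ satisfies $\min_{S\ne\wh S}F_S(\bc)>\SSR(\wh S)+\varepsilon_s$.
\item If no cube remains, return $(\wh S,\wh\bbeta_{\wh S})$. Otherwise replace each remaining cube by its $2^p$ subcubes of side $s/2$, halve $s$, and go to step 2.
\end{enumerate}

The minimum in step 3 is one of the two values returned by the pass. To obtain both values, the dynamic program keeps the two best partial partitions for each end date and each number of breaks. The proof of Theorem~\ref{thm:main} shows that $\SSR(\wh S)\le\OPT+\varepsilon_s$ after every round, so the algorithm can also be stopped early with a guarantee.

\medskip\noindent\underline{Algorithm 2 (listing)}
\begin{enumerate}
\item Set $\varepsilon:=1/(4K^8T^{4\ell+5})$. Let $\varrho$ be the smallest dyadic number with $\varrho\ge1+\|\y\|$, and set $\eta:=\varepsilon/(2K^2\varrho^2)$.
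\item Cover $[-K,K]^p$ by a regular grid of at most $(1+K\sqrt p/\eta)^p$ cubes of side $2\eta/\sqrt p$, and project their centers onto $\Theta$.
\item At each projected point $\bc$, list all $S\in\cS$ with $F_S(\bc)\le\min_{S'}F_{S'}(\bc)+\varepsilon$. Return the union of the lists.
\end{enumerate}

For step 3, a backward dynamic program gives the cheapest completion of every partial partition. A depth-first search then extends a partial partition only if some completion meets the bound. The search has no dead ends, so each listed partition costs $O(mT)$ further operations.

\section{Threshold regressions and dynamic spatial panels}\label{sec:appl}

\subsection{Regressions with multiple thresholds}

Let $N=1$, and suppose that the regime of observation $t$ is determined by the position of an exogenous variable $\zeta_t$ relative to $m$ unknown thresholds, as in \cite{GonzaloPitarakis2002}. Suppose also that $p$ coefficients are common to all regimes.

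\begin{corollary}\label{cor:threshold}
Let the $\zeta_t$ be distinct and nonrandom. If (M1) holds, and (I1) and (I2) hold after the observations are sorted by $\zeta_t$, then the joint least squares estimator of all thresholds and coefficients can be computed within the bounds of Theorem~\ref{thm:main} and Corollary~\ref{cor:rate}.
\end{corollary}

\subsection{Dynamic and spatial autoregressions with breaks}

Consider a dynamic spatial panel of the kind studied by \cite{YuDeJongLee2008}, with breaks added:
\begin{equation}\label{eq:sar}
\y_t=\sum_{i}\rho_i\W_i\y_t+\sum_{k\ge1}\phi_k\y_{t-k}+\X_t\bm\theta+\Z_t\bdelta_j+\bu_t,\qquad T_{j-1}<t\le T_j .
\end{equation}
The $\W_i$ are known weight matrices, the presample values are fixed, and $\bbeta=(\bm\rho,\bm\phi,\bm\theta)$ has dimension $p$. Taking $\Z_t=\I_N$ lets every fixed effect shift at the break dates.

Move all terms of \eqref{eq:sar} except the last two to the left and stack them. The result is $\A_0(\bbeta)\y-\bb_0(\bbeta)$, with $\A_0$ and $\bb_0$ affine. After the $\bdelta_j$ and the error variance are concentrated out, the Gaussian quasi-maximum likelihood estimator solves \eqref{eq:general} with
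\begin{equation}\label{eq:qmle}
\A(\bbeta)=\omega(\bbeta)\A_0(\bbeta),\qquad \bb(\bbeta)=\omega(\bbeta)\bb_0(\bbeta),\qquad \omega(\bbeta):=|\det\A_0(\bbeta)|^{-1/n}.
\end{equation}
In this subsection, taking an $n$-th root counts as one operation.

\begin{corollary}\label{cor:sar}
Let (M2) and (R1) hold with $p$ and $\ell$ fixed, and let $\Theta$ be a polytope as in (R2) on which $\sum_i|\rho_i|+\sum_k|\phi_k|\le1-K^{-1}$. Suppose that $\|\W_i\|\le1$, and that $\X$ and the presample values have norms at most $K$. Then a list containing the quasi-maximum likelihood break dates can be found in expected polynomial time. If there are no spatial terms, the whole estimator can be computed exactly in expected polynomial time.
\end{corollary}

With spatial terms, what remains is to fit the model with known break dates once for each member of the list.

\section{Conclusions}\label{sec:concl}

For noisy data and a fixed number of common coefficients, the least squares estimator of the partial structural change model can be computed exactly in expected polynomial time. With exogenous, well identified regressors and a fixed number of breaks, the cost is within a polylogarithmic factor of the dynamic program for pure change.

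Our bounds are averages over the errors, we make no worst-case claim, and the dependence on $p$ is exponential. Two questions seem worth pursuing. One is whether the near-quadratic bound extends to lagged dependent variables. The other is how to treat breaks in the autoregressive coefficients themselves, which neither theorem covers.

\begin{thebibliography}{99}\small

\bibitem[Bai and Perron(1998)]{BP1998}
Bai, J. and Perron, P. (1998). Estimating and testing linear models with multiple structural changes. \emph{Econometrica} 66, 47--78.

\bibitem[Bai and Perron(2003)]{BP2003}
Bai, J. and Perron, P. (2003). Computation and analysis of multiple structural change models. \emph{Journal of Applied Econometrics} 18, 1--22.

\bibitem[Beier and V\"ocking(2006)]{BeierVocking2006}
Beier, R. and V\"ocking, B. (2006). Typical properties of winners and losers in discrete optimization. \emph{SIAM Journal on Computing} 35, 855--881.

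\bibitem[Bellman(1961)]{Bellman1961}
Bellman, R. (1961). On the approximation of curves by line segments using dynamic programming. \emph{Communications of the ACM} 4, 284.

\bibitem[Carstensen(1983)]{Carstensen1983}
Carstensen, P. J. (1983). \emph{The Complexity of Some Problems in Parametric Linear and Combinatorial Programming}. Ph.D. thesis, University of Michigan.

\bibitem[Chakar et al.(2017)]{Chakar2017}
Chakar, S., Lebarbier, E., L\'evy-Leduc, C. and Robin, S. (2017). A robust approach for estimating change-points in the mean of an AR(1) process. \emph{Bernoulli} 23, 1408--1447.

\bibitem[Davidson and Szarek(2001)]{DavidsonSzarek2001}
Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~1, 317--366.

\bibitem[Dym and Kovalsky(2019)]{DymKovalsky2019}
Dym, N. and Kovalsky, S. Z. (2019). Linearly converging quasi branch and bound algorithms for global rigid registration. In \emph{Proceedings of ICCV}.

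\bibitem[Gajjar and Radhakrishnan(2019)]{GajjarRadhakrishnan2019}
Gajjar, K. and Radhakrishnan, J. (2019). Parametric shortest paths in planar graphs. In \emph{Proceedings of FOCS}.

\bibitem[Gonzalo and Pitarakis(2002)]{GonzaloPitarakis2002}
Gonzalo, J. and Pitarakis, J.-Y. (2002). Estimation and model selection based inference in single and multiple threshold models. \emph{Journal of Econometrics} 110, 319--352.

\bibitem[Kelner and Nikolova(2007)]{KelnerNikolova2007}
Kelner, J. A. and Nikolova, E. (2007). On the hardness and smoothed complexity of quasi-concave minimization. In \emph{Proceedings of FOCS}.

\bibitem[Kim and Qu(2026)]{KimQu2026}
Kim, C. and Qu, Z. (2026). Rbreak: An R package for estimating structural breaks under linear restrictions with application to linear model tree. arXiv:2606.12261.

\bibitem[Mulmuley et al.(1987)]{MVV1987}
Mulmuley, K., Vazirani, U. V. and Vazirani, V. V. (1987). Matching is as easy as matrix inversion. \emph{Combinatorica} 7, 105--113.

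\bibitem[Pajor(1985)]{Pajor1985}
Pajor, A. (1985). \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}. Hermann, Paris.

\bibitem[Perron and Qu(2006)]{PerronQu2006}
Perron, P. and Qu, Z. (2006). Estimating restricted structural change models. \emph{Journal of Econometrics} 134, 373--399.

\bibitem[Picard et al.(2011)]{Picard2011}
Picard, F., Lebarbier, E., Budinsk\'a, E. and Robin, S. (2011). Joint segmentation of multivariate Gaussian processes using mixed linear models. \emph{Computational Statistics and Data Analysis} 55, 1160--1170.

\bibitem[Prokhorov et al.(2024)]{Prokhorov2024}
Prokhorov, A., Radchenko, P., Semenov, A. and Skrobotov, A. (2024). Change-point detection in time series using mixed integer programming. arXiv preprint.

\bibitem[Qian and Su(2016)]{QianSu2016}
Qian, J. and Su, L. (2016). Shrinkage estimation of regression models with multiple structural changes. \emph{Econometric Theory} 32, 1376--1433.

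\bibitem[R\"oglin and Teng(2009)]{RoglinTeng2009}
R\"oglin, H. and Teng, S.-H. (2009). Smoothed analysis of multiobjective optimization. In \emph{Proceedings of FOCS}.

\bibitem[Stechkin(1963)]{Stechkin1963}
Stechkin, S. B. (1963). Approximation properties of sets in normed linear spaces. \emph{Revue de Math\'ematiques Pures et Appliqu\'ees} 8, 5--18.

\bibitem[Yu et al.(2008)]{YuDeJongLee2008}
Yu, J., de Jong, R. and Lee, L.-F. (2008). Quasi-maximum likelihood estimators for spatial dynamic panel data with fixed effects when both $n$ and $T$ are large. \emph{Journal of Econometrics} 146, 118--134.

\end{thebibliography}

\appendix
\section{Proofs of theorems and auxiliary results}

\subsection{Lemmas and their proofs}

Lemmas~\ref{lem:event}, \ref{lem:count} and \ref{lem:gap} are stated under (I1), (I2) and (M1), with $\X^\top\X=\I_p$. By (I1), any two fits $\f=\X\bbeta+\g$ and $\f'=\X\bbeta'+\g'$, with $\g\in\cZ_S$ and $\g'\in\cZ_{S'}$, satisfy
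\begin{equation}\label{eq:lip}
\|\bbeta-\bbeta'\|\le\kappa\|\f-\f'\| .
\end{equation}
In particular $\|\wh\bbeta_S\|\le\kappa\|\y\|$, and $\kappa^{-1}\|\bb\|\le\|\M_S\X\bb\|\le\|\bb\|$ for all $\bb\in\R^p$.

Let $\bPi_S$ be the projection onto the span of $\cV_S$ and $\bmu$, which has dimension at most $d$. Put $R:=\Delta+2\tau w$, so that $D=wR/\sigma$, and define the event
\[
\cA:=\big\{\|\bPi_S\bu\|\le\tau w\ \text{ and }\ \|\bPi_S\nabla V(\bu)\|\le w/\sigma\ \text{ for all }S\in\cS\big\}.
\]

\begin{lemma}\label{lem:event}
We have $\PP(\cA^c)\le|\cS|^{-1}$. On $\cA$, for any $\varepsilon>0$, every fit $\f$ with $\|\y-\f\|^2\le\OPT+2\varepsilon$ satisfies $\|\f-\bmu\|\le R+\sqrt{2\varepsilon}$.
\end{lemma}

\pf{Lemma~\ref{lem:event}}
For every $\ba\in\R^n$, (M1) gives
\[
1=\int e^{-V(\bv+\ba)}\,d\bv\ge\exp\{-\|\ba\|^2/(2\sigma^2)\}\;\E\exp\{-\ba^\top\nabla V(\bu)\}.
\]
Hence $\bxi=\sigma\nabla V(\bu)$ and $\bxi=\bu/\tau$ both satisfy $\E\exp(\ba^\top\bxi)\le\exp(\|\ba\|^2/2)$. With $\g$ an independent standard normal vector,
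\[
\E\exp(\|\bPi_S\bxi\|^2/4)=\E\exp(\g^\top\bPi_S\bxi/\sqrt2)\le\E\exp(\|\bPi_S\g\|^2/4)\le2^{d/2}.
\]
Markov's inequality, a union bound and \eqref{eq:wDL} give $\PP(\cA^c)\le2|\cS|\,2^{d/2}e^{-w^2/4}\le|\cS|^{-1}$.

Let $\f^0$ be a fit with $\|\f^0-\bmu\|=\Delta$, and put $r:=\|\f-\bmu\|$. On $\cA$ we have $|\bu^\top(\f-\bmu)|\le\tau wr$ and $|\bu^\top(\f^0-\bmu)|\le\tau w\Delta$. Expanding $\|\y-\f\|^2\le\|\y-\f^0\|^2+2\varepsilon$ yields $r^2-2\tau wr\le\Delta^2+2\tau w\Delta+2\varepsilon$. Thus $(r-\tau w)^2\le(\Delta+\tau w)^2+2\varepsilon$, and the second claim follows. $\square$

\medskip
For $s>0$, let $\mathcal G_s:=s(\mathbb Z+\tfrac12)^p$ be the set of centers of the grid cubes of side $s$. Since $s=2\sqrt{\varepsilon_s/p}$,
\begin{equation}\label{eq:pack}
\text{a ball of radius } a\sqrt{\varepsilon_s}\text{ contains at most }(1+a\sqrt p)^p\text{ points of }\mathcal G_s .
\end{equation}
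Let $J_s$ be the number of $\bc\in\mathcal G_s$ with $F(\bc)\le\OPT+2\varepsilon_s$, and put $\Lambda:=(1+2\kappa\sqrt{pD})^p$. Note that $D\ge2w^2\ge10$. The next lemma is the main step.

\begin{lemma}\label{lem:count}
For every $s>0$, we have $J_s\le|\cS|\Lambda$ surely, and $\E J_s\le5\Lambda$.
\end{lemma}

\pf{Lemma~\ref{lem:count}}
Write $\varepsilon=\varepsilon_s$. If $F_S(\bc)\le\OPT+2\varepsilon$, then \eqref{eq:pyth} gives $\|\bc-\wh\bbeta_S\|\le\kappa\sqrt{2\varepsilon}$. By \eqref{eq:pack}, $J_s\le|\cS|(1+\kappa\sqrt{2p})^p\le|\cS|\Lambda$. Lemma~\ref{lem:event} then gives $\E[J_s1\{\cA^c\}]\le\Lambda$, so it remains to show that $\E[J_s1\{\cA\}]\le4\Lambda$.

Fix an ordering of $\cS$ and use it to break all ties. For $\bc\in\mathcal G_s$, let
\[
\f_\bc(\y):=\X\bc+\Q_S(\y-\X\bc),\qquad\text{where $S$ minimizes }F_S(\bc).
\]
This is a nearest point to $\y$ in the fixed set $\X\bc+\bigcup_S\cZ_S$, and $\|\y-\f_\bc(\y)\|^2=F(\bc)$. Let $E_\bc\subseteq\R^n$ be the set of values of $\bu$ for which $\cA$ occurs and $F(\bc)\le\OPT+2\varepsilon$. Then $\E[J_s1\{\cA\}]=\sum_\bc\PP(\bu\in E_\bc)$.

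Suppose first that $2\varepsilon>R^2$. If $\bu\in E_\bc\cap E_{\bc'}$, Lemma~\ref{lem:event} places both $\f_\bc(\y)$ and $\f_{\bc'}(\y)$ within $2\sqrt{2\varepsilon}$ of $\bmu$. By \eqref{eq:lip}, $\|\bc-\bc'\|\le4\kappa\sqrt{2\varepsilon}$. Hence $J_s\le(1+4\kappa\sqrt{2p})^p\le\Lambda$ on $\cA$, because $D\ge8$.

Now suppose that $2\varepsilon\le R^2$. Put $\lambda:=1/(2D)$ and define
\[
\Phi_\bc(\bu):=\bu+\lambda\{\f_\bc(\bmu+\bu)-\bmu\}.
\]

\emph{Step 1: $\Phi_\bc$ is injective and does not shrink volume.}
Let $\f=\f_\bc(\y)$ and $\f'=\f_\bc(\y')$, where $\y=\bmu+\bu$ and $\y'=\bmu+\bu'$. Adding $\|\y-\f\|^2\le\|\y-\f'\|^2$ to $\|\y'-\f'\|^2\le\|\y'-\f\|^2$ gives $(\bu-\bu')^\top(\f-\f')\ge0$. Therefore
\[
(\bu-\bu')^\top\{\Phi_\bc(\bu)-\Phi_\bc(\bu')\}\ge\|\bu-\bu'\|^2,
\]
and $\Phi_\bc$ is injective. Moreover, $\R^n$ splits into finitely many Borel sets on which the minimizing $S$ is constant. On each of them $\Phi_\bc$ is affine with linear part $\I+\lambda\Q_S$, whose determinant is at least one. Their images are disjoint, so a change of variables on each gives
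\begin{equation}\label{eq:cov}
\int_{E_\bc}e^{-V(\Phi_\bc(\bu))}\,d\bu\le\int_{\Phi_\bc(E_\bc)}e^{-V(\bv)}\,d\bv .
\end{equation}

\emph{Step 2: the density falls by at most a constant factor.}
Let $\bu\in E_\bc$ and $\f=\f_\bc(\bmu+\bu)$. Then $\|\f-\bmu\|\le2R$ by Lemma~\ref{lem:event}, and $\f-\bmu$ lies in the range of some $\bPi_S$. Since $\lambda=\sigma/(2wR)$, (M1) and the definition of $\cA$ give
\[
V(\Phi_\bc(\bu))-V(\bu)\le\lambda\,\frac{w}{\sigma}\,2R+\frac{\lambda^2(2R)^2}{2\sigma^2}=1+\frac1{2w^2}\le\frac76<\log4 .
\]
Combining this with \eqref{eq:cov},
\begin{equation}\label{eq:measure}
\PP(\bu\in E_\bc)\le4\,\PP\{\bu\in\Phi_\bc(E_\bc)\}.
\end{equation}

\emph{Step 3: the images have bounded overlap.}
Fix $\bv\in\R^n$ and put $\wt\y:=\bmu+\bv/(1+\lambda)$. Let $\wt\f$ be a fit nearest to $\wt\y$, and let $\wt\bbeta$ be its common coefficient. These depend on $\bv$ but not on $\bc$.

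Suppose that $\bv=\Phi_\bc(\bu)$ with $\bu\in E_\bc$, and write $\y=\bmu+\bu$ and $\f=\f_\bc(\y)$. Then $\wt\y=(\y+\lambda\f)/(1+\lambda)$. The function $\ba\mapsto\|\ba-\wt\f\|^2-\|\ba-\f\|^2$ is affine, so
\[
0\ge(1+\lambda)\big(\|\wt\y-\wt\f\|^2-\|\wt\y-\f\|^2\big)
=\big(\|\y-\wt\f\|^2-\|\y-\f\|^2\big)+\lambda\|\f-\wt\f\|^2 .
\]
For the data $\y$ we have $\|\y-\wt\f\|^2\ge\OPT\ge\|\y-\f\|^2-2\varepsilon$. Hence $\|\f-\wt\f\|^2\le2\varepsilon/\lambda=4D\varepsilon$, and \eqref{eq:lip} gives $\|\bc-\wt\bbeta\|\le2\kappa\sqrt{D\varepsilon}$. By \eqref{eq:pack}, the point $\bv$ belongs to $\Phi_\bc(E_\bc)$ for at most $\Lambda$ values of $\bc$. Summing \eqref{eq:measure} over $\bc$ now gives $\E[J_s1\{\cA\}]\le4\Lambda$. $\square$

\begin{lemma}\label{lem:anti}
Let $g:\R\to\R$ be such that $g(x)-c_0x^2$ is convex for some $c_0>0$. Let $\alpha$ be a random variable with density at most $1/(\sigma_0\sqrt{2\pi})$. Then $\PP\{|g(\alpha)-a|\le\varepsilon\}\le2\sigma_0^{-1}\sqrt{\varepsilon/c_0}$ for all $a\in\R$ and $\varepsilon>0$.
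\end{lemma}

\pf{Lemma~\ref{lem:anti}}
If $x$ and $x'$ lie on the same side of the minimizer of $g$, strong convexity gives $|g(x)-g(x')|\ge c_0(x-x')^2$. So $\{x:|g(x)-a|\le\varepsilon\}$ is covered by two intervals of length $\sqrt{2\varepsilon/c_0}$. Multiply their total length by the bound on the density. $\square$

\begin{lemma}\label{lem:gap}
Let $G_s$ be the event that $|\SSR(S)-\SSR(S')|\le\varepsilon_s$ for some $S\ne S'$ in $\cS$. Then $\PP(G_s)\le|\cS|^2\sigma^{-1}\sqrt{\varepsilon_s/\gamma}$.
\end{lemma}

\pf{Lemma~\ref{lem:gap}}
We have $\SSR(S')-\SSR(S)=\y^\top(\bP_S-\bP_{S'})\y$. After exchanging $S$ and $S'$ if necessary, $\bP_S-\bP_{S'}$ has a unit eigenvector $\be$ with eigenvalue at least $\gamma$. Condition on the component of $\bu$ orthogonal to $\be$. The difference is then a quadratic in $\alpha=\be^\top\bu$ with leading coefficient at least $\gamma$.

By (M1), for each $x$ the conditional density $\varphi$ of $\alpha$ satisfies $\varphi(x+z)\ge\varphi(x)\exp\{-bz-z^2/(2\sigma^2)\}$ for some $b$ and all $z$. Integrating over $z$ shows that $\varphi(x)\le1/(\sigma\sqrt{2\pi})$. Apply Lemma~\ref{lem:anti} and sum over the fewer than $|\cS|^2/2$ pairs. $\square$

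\medskip
A family of sets \emph{shatters} a set $U$ if every subset of $U$ is the intersection of $U$ with a member of the family. We use the lemma of \cite{Pajor1985}: a family of subsets of a finite set shatters at least as many sets as it has members.

\begin{lemma}\label{lem:list}
Let (R1) hold, and let $\br\in\R^n$ be Gaussian with arbitrary mean and with all covariance eigenvalues at least $K^{-4}$. With $\varepsilon=1/(4K^8T^{4\ell+5})$, put
\[
\cF:=\big\{S\in\cS:\|\M_S\br\|^2\le\min_{S'}\|\M_{S'}\br\|^2+\varepsilon\big\}.
\]
Then $\E|\cF|^2\le e^2$.
\end{lemma}

\pf{Lemma~\ref{lem:list}}
For $S=\{T_1,\dots,T_m\}$, let $\wt S:=\bigcup_i\{T_i,\dots,T_i+\ell-1\}$. Since $h\ge\ell$, these intervals are disjoint subsets of $\{\ell,\dots,T-1\}$, and the map $S\mapsto\wt S$ is injective.

If $j\notin\wt S$, the periods $j-\ell+1,\dots,j+1$ lie in one regime of $S$, so $\Q_S\bv_j=\mathbf0$ by (R1). If $j\in\wt S$, some regime ends at a date in $\{j-\ell+1,\dots,j\}$ and begins no later than $j-\ell+1$. The stacked regressor matrix $\Z$ of that regime satisfies $\|\Z\|\le K\sqrt T$, and $\Z^\top$ maps the corresponding part of $\bv_j$ to a vector of norm at least $K^{-1}$. Therefore $\|\Q_S\bv_j\|^2\ge c_0:=1/(K^4T)$.

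Fix a nonempty $U\subseteq\{\ell,\dots,T-1\}$. Choose $U'\subseteq U$ within one residue class modulo $\ell+1$, with $|U'|\ge|U|/(\ell+1)$. The vectors $\bv_j$, $j\in U'$, have disjoint supports and so are orthonormal. We may therefore write $\br=\br_0+\sum_{j\in U'}\alpha_j\bv_j$ in distribution, where the $\alpha_j$ are i.i.d.\ $\mathcal N(0,K^{-4})$ and independent of $\br_0$. Define
\[
g_0:=\max\{\|\Q_S\br\|^2:\wt S\cap U'=\emptyset\},\qquad
g_j:=\max\{\|\Q_S\br\|^2:\wt S\cap U'=\{j\}\},\quad j\in U',
\]
with the maxima taken over $S\in\cS$. If one of these classes is empty, then $U$ is never shattered by $\{\wt S:S\in\cF\}$. Otherwise, given $\br_0$, the value $g_0$ is constant and $g_j$ is a function of $\alpha_j$ alone. Being a maximum of quadratics with leading coefficients at least $c_0$, it satisfies the condition of Lemma~\ref{lem:anti}.

Suppose that $\{\wt S:S\in\cF\}$ shatters $U$. Then each of the classes above contains a member of $\cF$. Since $\|\M_S\br\|^2=\|\br\|^2-\|\Q_S\br\|^2$, it follows that $|g_j-g_0|\le\varepsilon$ for all $j\in U'$. Given $\br_0$ these events are independent, and by Lemma~\ref{lem:anti} each has probability at most $2K^4\sqrt{\varepsilon T}=T^{-2(\ell+1)}$. So $U$ is shattered with probability at most $T^{-2|U|}$, a bound that is trivial for $U=\emptyset$. By Pajor's lemma and Minkowski's inequality,
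\[
(\E|\cF|^2)^{1/2}\le\sum_U\PP(U\text{ is shattered})^{1/2}\le(1+T^{-1})^T\le e.\qquad\square
\]

\subsection{Proofs of corollaries}

\pf{Corollary~\ref{cor:rate}}
Since $|\cS|\le T^m$, both $w^2$ and $L$ are $O(m\log T)$. In case (a), $D=O(m\log T)$ as well. In case (b), $D$ is polynomial in $NT$ because $m<T$. Multiply the bound of Theorem~\ref{thm:main} by the cost of a pass. $\square$

\pf{Corollary~\ref{cor:threshold}}
Sorting by $\zeta_t$ turns the regimes into intervals. It applies a fixed permutation to $\bu$, which preserves (M1). $\square$

\pf{Corollary~\ref{cor:sar}}
We have $\A_0(\bbeta)=\I-\sum_i\rho_i\,\I_T\otimes\W_i-\sum_k\phi_k\,\mathbf B^k\otimes\I_N$, where $\mathbf B$ is the $T\times T$ lag matrix and $\|\mathbf B\|\le1$. On $\Theta$ the singular values of $\A_0(\bbeta)$ lie in $[K^{-1},2]$, so $\omega(\bbeta)\in[1/2,K]$. Each partial derivative of $\log\omega$ has the form $n^{-1}\mathrm{tr}\{\A_0(\bbeta)^{-1}\mathbf C\}$ with $\|\mathbf C\|\le1$, and so is at most $K$ in absolute value. Thus \eqref{eq:qmle} satisfies (R2) with $K$ replaced by a polynomial in $K$. Enlarging $K$ preserves (M2) and (R1), so Theorem~\ref{thm:general} applies. Without spatial terms $\A_0(\bbeta)$ is unit lower triangular, so $\omega\equiv1$ and $\A(\cdot)$ and $\bb(\cdot)$ are affine. $\square$

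\subsection{Proofs of theorems}

\pf{Theorem~\ref{thm:main}}
Let $S^*$ attain $\OPT$. We claim that at the start of each round, either the current $\wh S$ is optimal or an active cube contains $\wh\bbeta_{S^*}$. This holds in the first round because $\|\wh\bbeta_{S^*}\|\le\bar\kappa\|\y\|$. Once $\wh S$ is optimal it stays optimal.

Suppose that an active cube with center $\bc$ and side $s$ contains $\wh\bbeta_{S^*}$. By \eqref{eq:pyth},
\[
F(\bc)\le F_{S^*}(\bc)\le\OPT+\varepsilon_s .
\]
The best partition at $\bc$ has $\SSR$ at most $F(\bc)$, so after step 2,
\begin{equation}\label{eq:inc}
\SSR(\wh S)\le\OPT+\varepsilon_s .
\end{equation}
If $\wh S$ is still not optimal, then $S^*\ne\wh S$ and $F_{S^*}(\bc)\le\SSR(\wh S)+\varepsilon_s$, so the cube survives step 3. This proves the claim. It also shows that \eqref{eq:inc} holds in every round, and that the algorithm can stop only with an optimal $\wh S$.

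Now consider any cube that survives the round with side $s$. Its center $\bc$ lies in $\mathcal G_s$, and $F_S(\bc)\le\SSR(\wh S)+\varepsilon_s$ for some $S\ne\wh S$. By \eqref{eq:inc}, $F(\bc)\le\OPT+2\varepsilon_s$, so $\bc$ is counted by $J_s$. Moreover,
\[
\SSR(\wh S)-\varepsilon_s\le\OPT\le\SSR(S)\le\SSR(\wh S)+\varepsilon_s,
\]
so $G_s$ occurs. A round with side $s$ takes place only if $s<2\bar\kappa\|\y\|$. Hence the total number of passes is at most
\begin{equation}\label{eq:total}
2^p+2^p\sum_{s\text{ dyadic}}J_s\,1\{G_s\}\,1\{s<2\bar\kappa\|\y\|\}.
\end{equation}

Put $C_1:=|\cS|^3\sqrt p/(2\sigma\sqrt\gamma)$ and $C_2:=2|\cS|\bar\kappa\,\E\|\y\|$. The term indexed by $s$ has expectation at most $5\Lambda$ by Lemma~\ref{lem:count}. Using $J_s\le|\cS|\Lambda$ instead, its expectation is at most $\Lambda C_1s$ by Lemma~\ref{lem:gap}, and at most $\Lambda C_2/s$ by Markov's inequality. The terms with $s\le1/C_1$ therefore contribute at most $2\Lambda$ in total, and so do those with $s\ge C_2$. At most $\log_2(2+2C_1C_2)=L$ dyadic numbers lie strictly between $1/C_1$ and $C_2$. The expectation of \eqref{eq:total} is thus at most
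\[
2^p\{1+\Lambda(4+5L)\}\le10\cdot2^p\Lambda L=10\big(2+4\kappa\sqrt{pD}\big)^pL .
\]
In particular, the algorithm stops with probability one. $\square$

\pf{Theorem~\ref{thm:general}}
Write $\br(\bbeta):=\A(\bbeta)\y-\bb(\bbeta)$. By (R2), $\br(\cdot)$ is bounded by $K\varrho$ and is $K\varrho$-Lipschitz on $\Theta$. Each $F_S$ is therefore $2K^2\varrho^2$-Lipschitz.

Let $(S^*,\bbeta^*)$ be a global minimizer. Some grid center lies within $\eta$ of $\bbeta^*$, and so does its projection $\bc$ onto the convex set $\Theta$. Then
\[
F_{S^*}(\bc)\le F_{S^*}(\bbeta^*)+\varepsilon\le\min_{S}F_S(\bc)+\varepsilon,
\]
so $S^*$ is listed.

For each integer $i\ge0$, let $\mathcal C_i$ be the nonrandom set of projected points used when $\varrho=2^i$. It has at most $4^{ip}C_3$ elements, where $C_3:=(3K^3\sqrt p/\varepsilon)^p$. For a fixed $\bc\in\Theta$, (M2) and (R2) show that $\br(\bc)$ is Gaussian with covariance eigenvalues at least $K^{-4}$. Lemma~\ref{lem:list} therefore applies to the family $\cF_\bc$ listed at $\bc$. By the Cauchy--Schwarz inequality, the expected number of listed pairs $(\bc,S)$ is
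\[
\sum_{i\ge0}\sum_{\bc\in\mathcal C_i}\E\big[|\cF_\bc|\,1\{\varrho=2^i\}\big]\le e\,C_3\sum_{i\ge0}4^{ip}\,\PP(\varrho=2^i)^{1/2}.
\]
Markov's inequality gives $\PP(\varrho=2^i)\le2^{-(i-1)(4p+2)}\,\E(1+\|\y\|)^{4p+2}$. The right side is hence at most
\[
e\,C_3\,2^{2p+2}\big\{\E(1+\|\y\|)^{4p+2}\big\}^{1/2},
\]
which is polynomial in $K$, $N$ and $T$ by (M2). The same bound applies to the expected number of grid centers. Each center and each listed pair costs polynomial time, as explained in Section~\ref{sec:impl}.

Finally, if $\A(\cdot)$ and $\bb(\cdot)$ are affine, each $F_S$ is a convex quadratic in $p$ variables. For fixed $p$ it can be minimized over $\Theta$ exactly in polynomial time by examining the faces of $\Theta$. The best of the listed partitions then gives a global minimizer. $\square$

\end{document}
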